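\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the expansion at infinity for\\ special Lagrangian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Liu and Bao on the expansion at infinity of minimal and maximal gradient graphs over exterior domains. The radial expansion comes from linearizing one scalar ODE, and the general expansion comes from Taylor's formula for the Newtonian kernel. One further substitution removes the logarithm from the error and gives the next $n$ orders in closed form.

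{\textbf{MSC~2020:}}~~35J60;~~35B40
\end{abstract}

\section{Introduction}

For $\tau\in[0,\frac\pi2]$, equip $\mathbb R^n\times\mathbb R^n$ with the metric
$$
g_\tau=\sin\tau\sum_{i=1}^n(dx_i\otimes dx_i+dy_i\otimes dy_i)
+\cos\tau\sum_{i=1}^n(dx_i\otimes dy_i+dy_i\otimes dx_i).
$$
Warren's study \cite{Warren} of gradient graphs $(x,Du(x))$ of extremal volume in this metric leads to a family of equations for the eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$ of $D^2u$. We consider them on an exterior domain:
\begin{equation}\label{eq}
F_\tau(\lambda(D^2u)):=\sum_{i=1}^nf(\lambda_i)=C_0\quad\text{in }\mathbb R^n\setminus\overline{B_1},\qquad n\ge3.
\end{equation}
Here $C_0$ is a constant and, with $a=\cot\tau$ and $b=\sqrt{|\cot^2\tau-1|}$,
$$
f(s):=\begin{cases}
\frac1n\ln s,&\tau=0,\\[1mm]
\frac{\sqrt{a^2+1}}{2b}\ln\frac{s+a-b}{s+a+b},&0<\tau<\frac\pi4,\\[1mm]
-\frac{\sqrt2}{1+s},&\tau=\frac\pi4,\\[1mm]
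\frac{\sqrt{a^2+1}}{b}\arctan\frac{s+a-b}{s+a+b},&\frac\pi4<\tau<\frac\pi2,\\[1mm]
\arctan s,&\tau=\frac\pi2.
\end{cases}
$$

For $\tau=0$ this is the Monge--Amp\`ere equation. Extending the J\"orgens--Calabi--Pogorelov theorem, Caffarelli--Li \cite{CL} showed that a locally convex exterior solution differs from a quadratic polynomial by $O(|x|^{2-n})$. Hong \cite{Hong} found the next term.

For $\tau=\frac\pi2$ it is the special Lagrangian equation. Yuan \cite{Yuan1,Yuan2} proved Bernstein theorems for entire solutions, and Li--Li--Yuan \cite{LLY} obtained quadratic asymptotics for exterior solutions, under the condition
\begin{equation}\label{cond}
D^2u\ge-K_nI\qquad\text{or}\qquad|C_0|>\frac{n-2}2\pi.
\end{equation}
The constant $K_n$ is arbitrary for $n\le4$, and equals $\frac1{\sqrt3}+\epsilon(n)$ for $n\ge5$, with a small dimensional constant $\epsilon(n)$.

For general $\tau$, Liu--Bao \cite{LB} went beyond the quadratic polynomial. They proved Theorems \ref{thm-radial} and \ref{thm-main} below for solutions that satisfy one of these conditions:
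\begin{enumerate}[(i)]
\item $\tau=0$ and $D^2u>0$;
\item $0<\tau<\frac\pi4$ and $D^2u>(b-a)I$;
\item $\tau=\frac\pi4$ and $D^2u>-I$;
\item $\frac\pi4<\tau<\frac\pi2$, $D^2u>-(a+b)I$, and
$$
D^2u\ge-(a+bK_n)I\qquad\text{or}\qquad\Big|\frac{bC_0}{\sqrt{a^2+1}}+\frac{n\pi}4\Big|>\frac{n-2}2\pi;
$$
\item $\tau=\frac\pi2$ and \eqref{cond} holds.
\end{enumerate}
They integrate the radial equation separately in the five cases. For general solutions they solve a Poisson equation one spherical harmonic at a time and estimate the resulting infinite series; see also \cite{LB2}.

Later, Han--Wang \cite{HW} (for $\tau=0$) and Han--Marchenko \cite{HM} obtained expansions to every order. Starting from the quadratic asymptotics, they derive the nonlinear equation for a Kelvin transform of the remainder and prove regularity at its singular point. In \cite{HM} the derivation uses a series of identities for elementary symmetric functions. Han--Hung \cite{HH} have recently parametrized the solutions of the Monge--Amp\`ere equation near infinity by harmonic functions.

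In this paper we reprove both theorems of \cite{LB} without explicit integration, eigenfunction series or Kelvin transforms. The first concerns radial solutions.

\begin{theorem}[Liu--Bao]\label{thm-radial}
Let $u\in C^2(\mathbb R^n\setminus\overline{B_1})$ be a radially symmetric solution of \eqref{eq} satisfying one of (i)--(v). Then there are $c_0,c\in\mathbb R$ such that
\begin{equation}\label{radial}
u(x)=c_2|x|^2+c_0+|x|^2\sum_{k=1}^\infty c_{-k}(c|x|^{-n})^k
\end{equation}
for large $|x|$. The constants $c_2,c_{-1},c_{-2},\dots$ depend only on $n,\tau,C_0$, and $u$ is analytic at infinity in the sense that $\sum c_{-k}t^k$ has positive radius of convergence. Conversely, \eqref{radial} solves the equation near infinity for arbitrary $c_0$ and $c$.
\end{theorem}

For the second theorem, let $\mathcal H_k^n$ be the space of spherical harmonics of degree $k$ on $\mathbb S^{n-1}$, and let $DF_\tau(\lambda(A))$ be the gradient at $A$ of $M\mapsto F_\tau(\lambda(M))$. We write $\varphi=O_\infty(|x|^s(\ln|x|)^j)$ if $\varphi$ is smooth near infinity and $|D^l\varphi|=O(|x|^{s-l}(\ln|x|)^j)$ for every $l\ge0$.

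\begin{theorem}[Liu--Bao]\label{thm-main}
Let $u\in C^2(\mathbb R^n\setminus\overline{B_1})$ be a solution of \eqref{eq} satisfying one of (i)--(v). Then there are a polynomial $Q(x)=\frac12x^TAx+\beta\cdot x+\gamma$, with $A$ symmetric and $F_\tau(\lambda(A))=C_0$, and functions $c_k\in\mathcal H_k^n$ such that
\begin{equation}\label{main}
u(x)=Q(x)+\sum_{k=0}^{n-1}c_k(\theta)\rho^{2-n-k}+O_\infty(|x|^{2-2n}\ln|x|),
\end{equation}
where $G=DF_\tau(\lambda(A))>0$, $\rho=(x^TG^{-1}x)^{1/2}$ and $\theta=G^{-1/2}x/\rho$.
\end{theorem}

The method gives more at little cost. Differentiating $f$ shows that $q:=1/f'$ is a polynomial: $q(s)=ns$ for $\tau=0$, and $q(s)=(1+s^2)\sin\tau+2s\cos\tau$ otherwise.

\begin{theorem}\label{thm-next}
In Theorem \ref{thm-main}, put $S=\frac14q'(A)q(A)^{-1}$. There are further $c_k\in\mathcal H_k^n$, $n\le k\le2n-1$, such that
$$
u=Q+h+Dh^TS\,Dh+O_\infty(|x|^{2-3n}\ln|x|),\qquad h=\sum_{k=0}^{2n-1}c_k(\theta)\rho^{2-n-k}.
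$$
In particular, the error in \eqref{main} is $O_\infty(|x|^{2-2n})$.
\end{theorem}

That the logarithm in \eqref{main} can be dropped already follows from \cite{HW,HM}. We have not seen the closed formula elsewhere.

\begin{remark}
Besides textbook elliptic theory, we quote only the quadratic asymptotics of \cite{CL,LLY} for $\tau=0$ and $\tau=\frac\pi2$, stated as Theorem \ref{thm-known}. These are also inputs in \cite{LB}, and they give no expansion of $u-Q$. We use no result of \cite{LB,LB2,HW,HM}.
\end{remark}

\begin{remark}
The tools are classical. Section \ref{sec-radial} uses Poincar\'e linearization in one variable. Lemma \ref{lem-poisson} is the multipole expansion of potential theory; compare Meyers \cite{Meyers} and McOwen \cite{McOwen}. The Newtonian potential appears in \cite{BLZ,LB} as a source of leading order bounds. The changes of variables in cases (ii)--(iv) are adapted from \cite{Warren,LB}, and Lemma \ref{lem-line} is a variant of the strip argument of \cite{LLY,LB}.
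\end{remark}

Section \ref{sec-radial} contains the proof of Theorem \ref{thm-radial}. Section \ref{sec-general} contains the proofs of Theorems \ref{thm-main} and \ref{thm-next}. Throughout, $J$ denotes $(0,\infty)$ in case (i), $(b-a,\infty)$ in cases (ii) and (iii), $(-a-b,\infty)$ in case (iv), and $\mathbb R$ in case (v). The eigenvalues of $D^2u$ lie in $J$, and $f$ is real analytic on $J$ with $f'>0$.

\section{Expansions of radially symmetric solutions}\label{sec-radial}

Only the properties of $f$ just listed are needed, so the five cases can be treated together.

\begin{proof}[Proof of Theorem \ref{thm-radial}]
Write $u=U(r)$ with $r=|x|$, and let $W=U'/r$. The equation is
$$
f(U'')+(n-1)f(W)=C_0.
$$
Since $f$ is continuous and increasing, there is a unique $\mu\in J$ with $nf(\mu)=C_0$, and it lies between $U''(r)$ and $W(r)$ for every $r$. Hence
$$
\frac d{dr}(U'-\mu r)^2=2r(W-\mu)(U''-\mu)\le0.
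$$
So $r(W-\mu)$ stays bounded as $r\to\infty$, and $W\to\mu$. Near $W=\mu$ the equation is equivalent to
$$
rW'=\psi(W),\qquad\psi(s):=f^{-1}\big(C_0-(n-1)f(s)\big)-s.
$$
The function $\psi$ is analytic near $\mu$, with $\psi(\mu)=0$ and $\psi'(\mu)=-n$. Set
$$
\Phi(s):=(s-\mu)\exp\Big(-\int_\mu^s\Big(\frac n{\psi(t)}+\frac1{t-\mu}\Big)dt\Big).
$$
The poles in the integrand cancel, so $\Phi$ is analytic near $\mu$. Moreover $\Phi(\mu)=0$, $\Phi'(\mu)=1$ and $\Phi'\psi=-n\Phi$. The equation therefore says exactly that $r^n\Phi(W)$ is a constant $c$. If $\Phi^{-1}(t)=\mu+\sum_{k\ge1}d_kt^k$ is the analytic local inverse, this means that
$$
U'=\mu r+r\sum_{k=1}^\infty d_k(cr^{-n})^k
$$
for large $r$. Integration gives \eqref{radial} with $c_2=\mu/2$ and $c_{-k}=d_k/(2-nk)$. Reading these equivalences backwards proves the converse.
\end{proof}

\section{Expansions of general classical solutions}\label{sec-general}

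We first expand decaying solutions of the Poisson equation. Applying this once gives Theorem \ref{thm-main}, and applying it again gives Theorem \ref{thm-next}.

\subsection{Expansions for the Poisson equation}

Let $\Gamma$ be the multiple of $|x|^{2-n}$ that is the fundamental solution of $\Delta$. To \emph{cut off} a function that is smooth near infinity means to multiply it by a smooth function equal to $0$ on a large ball and to $1$ near infinity. The result is smooth on $\mathbb R^n$.

\begin{lemma}\label{lem-poisson}
Let $m\ge1$ be an integer. Suppose that $v$ is smooth near infinity, tends to $0$, and satisfies $\Delta v=O_\infty(|x|^{-n-m})$. Then there are $c_k\in\mathcal H_k^n$ such that
$$
v(x)=\sum_{k=0}^{m-1}c_k\Big(\frac x{|x|}\Big)|x|^{2-n-k}+O_\infty(|x|^{2-n-m}\ln|x|).
$$
\end{lemma}

\begin{proof}
Cut off $v$ and let $g=\Delta v$, so that $|g(y)|\le C(1+|y|)^{-n-m}$ on $\mathbb R^n$. The moments of $g$ of order less than $m$ are finite, and we may define
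$$
T(x,y):=\sum_{|\alpha|<m}D^\alpha\Gamma(x)\frac{(-y)^\alpha}{\alpha!},\qquad
h(x):=\int_{\mathbb R^n}T(x,y)g(y)\,dy.
$$
The part of $h$ with $|\alpha|=k$ is harmonic and homogeneous of degree $2-n-k$. It thus equals $c_k(x/|x|)|x|^{2-n-k}$ with $-\Delta_{\mathbb S^{n-1}}c_k=k(k+n-2)c_k$, that is, $c_k\in\mathcal H_k^n$.

Let $r=|x|\ge2$. Taylor's theorem for $|y|\le r/2$, and the triangle inequality for $|y|>r/2$, give
$$
|\Gamma(x-y)-T(x,y)|\le C\begin{cases}
r^{2-n-m}|y|^m,&|y|\le r/2,\\
|x-y|^{2-n}+r^{2-n}(|y|/r)^{m-1},&|y|>r/2.
\end{cases}
$$
Integrate against $|g|$, substituting $y=rz$ in the second region:
$$
\frac{|\Gamma*g(x)-h(x)|}{r^{2-n-m}}\le C\int_{|y|\le r/2}\frac{dy}{(1+|y|)^n}
+C\int_{|z|>1/2}\frac{|\frac xr-z|^{2-n}+|z|^{m-1}}{|z|^{n+m}}\,dz.
$$
The first integral is $O(\ln r)$, and the second is finite and independent of $x$. In particular $\Gamma*g\to0$. So the entire harmonic function $v-\Gamma*g$ tends to $0$, and hence vanishes. This proves that $v-h=O(r^{2-n-m}\ln r)$.

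Finally, $\Delta(v-h)=g$ away from the origin. The interior estimate
$$
r^l|D^l(v-h)(x)|\le C_l\sup_{B_{r/2}(x)}\Big(|v-h|+\sum_{j=0}^lr^{j+2}|D^jg|\Big)
$$
gives the bounds on all derivatives.
\end{proof}

\subsection{Expansions for the nonlinear equation}

We use some rules for $O_\infty$ that follow from the product and chain rules. Exponents add under multiplication, drop by one under differentiation, and are unchanged by invertible linear changes of variables. Also $\Psi(\varphi)=O_\infty(1)$ whenever $\varphi=O_\infty(1)$ tends to a limit near which $\Psi$ is smooth.

The next statement holds for any smooth elliptic operator, as does its counterpart in \cite{LB}.

\begin{proposition}\label{prop}
Let $F$ be smooth near a symmetric matrix $A$, with $G:=DF(A)>0$. Suppose that $F(D^2u)=C_0$ near infinity and that
\begin{equation}\label{quad}
u-Q=O_\infty(|x|^{2-n})
\end{equation}
for a polynomial $Q$ with $D^2Q=A$. Then $F(A)=C_0$ and \eqref{main} holds.
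\end{proposition}

\begin{proof}
Let $v=u-Q$. Since $D^2v=O_\infty(|x|^{-n})$, we have $F(A)=C_0$, and Taylor's formula gives
\begin{equation}\label{Lv}
Lv:=\tr(GD^2v)=-\int_0^1(1-t)D^2F(A+tD^2v)[D^2v,D^2v]\,dt=O_\infty(|x|^{-2n}).
\end{equation}
In the variable $G^{-1/2}x=\rho\theta$, the operator $L$ is the Laplacian. Apply Lemma \ref{lem-poisson} with $m=n$.
\end{proof}

From now on $F(M)=F_\tau(\lambda(M))=\tr f(M)$. On symmetric matrices with spectrum in $J$ this function is smooth, and $DF(M)=f'(M)>0$. In particular, the $C^2$ solutions in Theorem \ref{thm-main} are smooth \cite[Lemma 17.16]{GT}. It remains to verify \eqref{quad} with the spectrum of $A$ in $J$. For the two classical equations, \eqref{quad} is known.

\begin{theorem}[{\cite{CL}; \cite[Theorems 1.1 and 1.2]{LLY}}]\label{thm-known}
Let $u$ be smooth outside a closed ball in $\mathbb R^n$, $n\ge3$. Suppose that there either
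\begin{enumerate}[(a)]
\item $D^2u>0$ and $\det D^2u$ is constant, or
\item $\sum_i\arctan\lambda_i(D^2u)=C_0$ and \eqref{cond} holds.
\end{enumerate}
Then \eqref{quad} holds for a polynomial $Q$ of degree at most two.
\end{theorem}

Strict lower bounds on the Hessian pass to the asymptotic polynomial.

\begin{lemma}\label{lem-line}
Suppose that $D^2\varphi>\kappa I$ near infinity, and that $\varphi-P\to0$ for a polynomial $P$ of degree at most two. Then $D^2P>\kappa I$.
\end{lemma}

\begin{proof}
Otherwise $\xi^TD^2P\,\xi\le\kappa$ for some unit vector $\xi$. On a distant line parallel to $\xi$, the function $\varphi-P$ is then strictly convex and tends to $0$ at both ends. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
It suffices to prove \eqref{quad} for some $Q$ of degree at most two. Indeed, Lemma \ref{lem-line} then places the spectrum of $A$ in $J$, and Proposition \ref{prop} applies.

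\medskip\noindent\emph{Cases (i), (iv) and (v).}
In cases (i) and (v), use Theorem \ref{thm-known} directly. In case (iv) we have
$$
\arctan\frac{s+a-b}{s+a+b}=\arctan\frac{s+a}b-\frac\pi4\qquad\text{for }s\in J.
$$
So Theorem \ref{thm-known}(b) applies to $\frac1b(u+\frac a2|x|^2)$, with $\frac{bC_0}{\sqrt{a^2+1}}+\frac{n\pi}4$ in place of $C_0$.

\medskip\noindent\emph{Cases (ii) and (iii).}
Let $w\in C^\infty(\mathbb R^n)$ agree with $u+\frac{a-b}2|x|^2$ outside $B_3$. There $D^2w>0$, and \eqref{eq} says that the eigenvalues $\nu_i=(\lambda_i+a-b)^{-1}$ of $(D^2w)^{-1}$ satisfy
\begin{equation}\label{dual}
\prod_{i=1}^n(1+2b\nu_i)=\kappa\quad\text{in case (ii)},\qquad
\sum_{i=1}^n\nu_i=\kappa\quad\text{in case (iii)},
\end{equation}
for a constant $\kappa$. The $\nu_i$ are positive, hence bounded. Thus $D^2w\ge\delta I$ outside $B_3$ for some $\delta>0$.

We check that $w$ has a Legendre transform near infinity. Integrating $D^2w$ along the segment from $x'$ to $x\ne x'$ gives
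$$
(Dw(x)-Dw(x'))\cdot\frac{x-x'}{|x-x'|}\ge\delta|x-x'|-C_1,
$$
where the constant $C_1>0$ can be omitted if the segment misses $B_3$. Taking $x'=0$ shows that $|Dw(x)|\ge\delta|x|-C$ and $w(x)/|x|\to\infty$. So $w(x)-x\cdot y$ attains a minimum for each $y$, and $Dw$ is onto. If $|x|>3+C_1/\delta$, then the segment either misses $B_3$ or is longer than $C_1/\delta$. In both cases $Dw(x)\ne Dw(x')$.

For large $|y|$, every solution $x$ of $Dw(x)=y$ is large. There is therefore exactly one, $x=x(y)=O(|y|)$, and it is smooth in $y$ by the inverse function theorem. Every large $x$ arises in this way. The function $w^*(y):=x\cdot y-w(x)$ satisfies
$$
Dw^*=x,\qquad D^2w^*=(D^2w)^{-1}>0,\qquad w^*=O(|y|^2).
$$

We claim that
$$
w^*=P+\eta,\qquad\eta=O_\infty(|y|^{2-n}),
$$
for a polynomial $P$ of degree at most two. In case (ii), by \eqref{dual}, this is Theorem \ref{thm-known}(a) for $\frac12|y|^2+2bw^*$. In case (iii), cut off the harmonic function $w^*-\frac\kappa{2n}|y|^2$ to obtain $\varphi$. Since $\Delta\varphi$ has compact support, $\Gamma*\Delta\varphi=O_\infty(|y|^{2-n})$. By Liouville's theorem, $\varphi-\Gamma*\Delta\varphi$ is a polynomial of degree at most two. This proves the claim.

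By Lemma \ref{lem-line}, $M:=D^2P>0$. Hence $P^*(x):=\max_z(x\cdot z-P(z))$ is a quadratic polynomial. Since $x=DP(y)+D\eta(y)$, the lengths $|x|$ and $|y|$ are comparable, and writing $z=y+\xi$ gives
$$
P^*(x)=x\cdot y-P(y)+\max_\xi\Big(\xi\cdot D\eta(y)-\frac12\xi^TM\xi\Big).
$$
Subtracting $w(x)=x\cdot y-P(y)-\eta(y)$, we obtain
$$
P^*(x)-w(x)=\eta(y)+\frac12D\eta(y)^TM^{-1}D\eta(y)=O_\infty(|y|^{2-n}).
$$
Finally $D_x=(M+D^2\eta(y))^{-1}D_y$, and the matrix in front is $O_\infty(1)$ in $y$. Each $x$-derivative therefore lowers the exponent by one. Thus $w-P^*=O_\infty(|x|^{2-n})$, which is \eqref{quad} with $Q=P^*-\frac{a-b}2|x|^2$.
\end{proof}

\subsection{The next $n$ orders}

The proofs of the two theorems of \cite{LB} are complete. To go further we cancel the quadratic term in \eqref{Lv} by a change of unknown, as in the method of normal forms.

\begin{proof}[Proof of Theorem \ref{thm-next}]
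Since $\deg q\le2$, the derivative of $M\mapsto q(M)$ at $A$ in the direction $H$ is $\frac12(q'(A)H+Hq'(A))$. The matrices $G=q(A)^{-1}$ and $q'(A)$ commute. So $S$ is symmetric, and differentiating $DF(M)=q(M)^{-1}$ gives
$$
D^2F(A)[H,H]=-\tr(q'(A)GHGH)=-4\tr(SHGH).
$$
Take $v=u-Q$ and $H=D^2v$. Taylor's formula and the product rule give, respectively,
\begin{align*}
Lv&=2\tr(SHGH)+O_\infty(|x|^{-3n}),\\
L(Dv^TS\,Dv)&=2\tr(SHGH)+2Dv^TS\,D(Lv).
\end{align*}
The last term is $O_\infty(|x|^{-3n})$ by \eqref{quad} and \eqref{Lv}. Hence $L(v-Dv^TS\,Dv)=O_\infty(|x|^{-3n})$, and Lemma \ref{lem-poisson} with $m=2n$ yields
$$
v-Dv^TS\,Dv=h+O_\infty(|x|^{2-3n}\ln|x|)
$$
with $h$ of the stated form. In particular $v-h=O_\infty(|x|^{2-2n})$. So the first $n$ terms of $h$ are those of \eqref{main}, and
$$
Dv^TS\,Dv-Dh^TS\,Dh=D(v+h)^TS\,D(v-h)=O_\infty(|x|^{2-3n}).
$$
The theorem follows.
\end{proof}

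\begin{remark}
The term of degree $2-2n$ in $u$ is therefore
$$
\Big(c_n(\theta)+\frac{(n-2)^2}4\,c_0^2\,\theta^Tq'(A)\theta\Big)\rho^{2-2n},
$$
where $c_0$ is the constant in \eqref{main}. Since $n\ge3$, the bracket lies in $\mathcal H_n^n$ exactly when $c_0q'(A)=0$. This explains the observation in \cite{LB} that the sum in \eqref{main} cannot in general be continued to $k=n$.
\end{remark}

\end{document}
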